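# Injective, mixed and factor universality of cellular automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer three basic questions about intrinsic universality of cellular automata (CA). First, the two standard definitions, injective and mixed, are not equivalent: there is a CA that has an intrinsically universal quotient but cannot injectively simulate even the identity. Second, there is no factor-universal CA in any dimension, even up to space-time rescaling. Indeed, no CA factors onto all reversible CA. Third, no one-dimensional surjective CA simulates all surjective CA, under any of these notions of simulation.

## 1. Introduction

A CA is *intrinsically universal* if it simulates every CA up to rescaling. Goles, Meunier, Rapaport and Theyssier [5] used communication complexity to rule out universality for particular automata and classes. We address the questions underlying that programme: whether universality depends on the notion of simulation, and which classes have universal elements.

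### Definitions

A CA is a continuous map $F:Q^{\mathbb Z^d}\to Q^{\mathbb Z^d}$, with $Q$ finite, that commutes with the shifts $(\sigma^n x)(v)=x(v+n)$. Its *rescaling* $F^{\langle m,t,z\rangle}$, for $t\ge1$, is $\sigma^zF^t$ viewed as a CA on rectangular blocks of shape $m$.

A *morphism* between CA is a continuous shift-commuting map that intertwines them. It is an *embedding* if injective and a *factor map* if surjective. Following [1], and using only letter-to-letter morphisms, write:

- $G\preceq_i F$ (*injective* simulation) if a rescaling of $G$ embeds in a rescaling of $F$;
- $G\preceq_s F$ (*surjective* or *factor* simulation) if a rescaling of $F$ factors onto a rescaling of $G$;
- $G\preceq_m F$ (*mixed* simulation) if some CA embeds in a rescaling of $F$ and factors onto a rescaling of $G$.

These are quasi-orders, and $\preceq_m$ contains the other two [1]. The relation used in [5] is $\preceq_i$. We write $\preceq_i^*,\preceq_s^*,\preceq_m^*$ for the more permissive relations that allow arbitrary morphisms. Our negative results hold for these. The rescalings of [1] may also reflect space. This changes nothing below, because the properties of the simulator that we use are invariant under reflection.

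### The problems and previous results

**1. Do injective and mixed universality coincide?** Universal CA exist for $\preceq_i$, hence for $\preceq_m$ [1, 12]. Ollinger [12, Open Problem 2] asked whether the two classes $\mathcal U_i\subseteq\mathcal U_m$ of universal CA are equal. The quasi-orders were known to differ [1], but every known member of $\mathcal U_m$ could be shown to lie in $\mathcal U_i$ [12].

**2. Is there a factor-universal CA?** This question comes from [1] and is the subject of Boyer and Theyssier [2]. They constructed a CA that is factor-universal for the one-dimensional CA with a persistent state. Gwóźdź [6] recently answered a related question of Hochman, in which factor maps need not commute with shifts but time is not rescaled. Her obstruction is the clock $x\mapsto x+1\bmod q$, and it disappears under rescaling.

**3. Is some one-dimensional surjective CA universal for surjective CA?** This question also comes from [1]. For reversible CA the answer is yes [3, 1]. For surjective CA in dimension $d\ge2$, a recursion-theoretic argument gives a negative answer [2, Theorem 1]. That argument is unavailable for $d=1$, where surjectivity is decidable. Simulation limits are known for special simulators, such as additive and affine CA [1, 9].

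### Results

All three answers are negative.

**Theorem A.** For every one-dimensional CA $G$ there is a one-dimensional CA $\widehat G$ such that:

1. $G\preceq_s\widehat G$;
2. for all $t\ge1$ and $z\in\mathbb Z$, the map $\sigma^z\widehat G^{\,t}$ fixes only finitely many spatially periodic configurations.

Consequently the identity on $\{0,1\}^{\mathbb Z}$ satisfies $\mathrm{Id}\not\preceq_i^*\widehat G$, and $\mathcal U_i\ne\mathcal U_m$.

Thus no condition that passes from a quotient to its extensions can characterize intrinsic universality in the sense of [5]. Hardness of prediction is such a condition, since inputs can be lifted letter by letter.

For a prime $p$, let $\tau=\sigma^{e_1}$ and define linear CA with alphabets $\mathbb F_p$ and $\mathbb F_p^{\,p}$ by

$$\Delta_p=\tau-1,\qquad \Lambda_p(x_0,\dots,x_{p-1})=(x_1,\dots,x_{p-1},\,x_1+\tau x_0).$$

The CA $\Delta_p$ is surjective. Since $\Lambda_p^p=\Lambda_p+\tau$, the CA $\Lambda_p$ is reversible, with inverse $\tau^{-1}(\Lambda_p^{p-1}-1)$.

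**Theorem B.** Let $F$ be a CA on $Q^{\mathbb Z^d}$, $d\ge1$. If $\Delta_p\preceq_s^*F$ or $\Lambda_p\preceq_s^*F$, then $p\le|Q|$. Hence no CA factors, up to rescaling, onto every reversible CA.

The bound is sharp for $\Delta_p$, as $F=\Delta_p$ shows.

**Theorem C.** Let $F$ be a surjective CA of radius $r$ on $Q^{\mathbb Z}$. If $\Delta_p\preceq_m^*F$, then $p\le|Q|^{2r}$.

The rescaling $\sigma^{-1}\Delta_p^2$ is bipermutive, hence positively expansive. So no surjective CA even simulates all positively expansive CA.

In dimension one, the existence of a universal element is now decided in each of the following cases.

| Class | Injective | Mixed | Factor |
|---|---|---|---|
| All CA | yes (known) | yes; **strictly more of them (A)** | **no (B)** |
| Surjective CA | **no (C)** | **no (C)** | **no (B)** |
| Reversible CA | yes (known) | yes (known) | **no (B)** |

**Sources of ideas.** The aperiodic pattern in §2.1 is a variant of the Robinson hierarchy [14]. It uses alternation rules in the spirit of Kari [10] and Socolar–Taylor [15]. Richard [13] combined deterministic aperiodic tilings with intervals to synchronize periodic configurations. Sections 3 and 4 use the Frobenius identity, a standard tool in rigidity results for linear CA; see for example [4, 8]. The three proofs are independent of one another.

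## 2. Proof of Theorem A

We add to $G$ a layer of *walls* that divide space into segments. The interior of each segment carries an aperiodic pattern, so every doubly periodic space-time diagram must contain walls. Each segment repeatedly reads the states of $G$, waits for a time that encodes them, and then tries to delete the next wall. In a periodic diagram no deletion can succeed. This forces all segments to have read the same word, and that word determines the diagram.

### 2.1 An aperiodic pattern

We use three letters $\mathsf C,\mathsf H,\mathsf V$. A *line* of $\mathbb Z^2$ is a row, a column, or a diagonal of slope $\pm1$. The *neutral* letter is $\mathsf H$ for rows, $\mathsf V$ for columns, and $\mathsf C$ for diagonals. A pattern is *admissible* if, on every line, consecutive non-neutral letters differ.

Let $\nu$ be the 2-adic valuation, with $\nu(0)=\infty$. Define $P_0$ on $\mathbb N^2$ by $P_0(0,0)=\mathsf V$ and, elsewhere,

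$$P_0(i,j)=\begin{cases}\mathsf V&\nu(i)>\nu(j),\\ \mathsf C&\nu(i)=\nu(j),\\ \mathsf H&\nu(i)<\nu(j).\end{cases}$$

**Lemma 1.** $P_0$ is admissible.

*Proof.* On row $j\ge1$, the non-neutral letters occur where $i$ is a multiple of $2^{\nu(j)}$. They are $\mathsf V$ at even multiples and $\mathsf C$ at odd multiples. Columns are symmetric.

On a line $j=k\pm i$ with $k\ne0$, the non-neutral letters occur where $i$ is a multiple of $2^{\nu(k)}$. They are $\mathsf V$ at even multiples and $\mathsf H$ at odd multiples. Each line through the origin has at most one non-neutral letter. ∎

**Lemma 2.** No admissible pattern on $\mathbb Z^2$ is doubly periodic.

*Proof.* Admissibility forbids the adjacent pairs $\mathsf{CC},\mathsf{VV}$ horizontally, $\mathsf{CC},\mathsf{HH}$ vertically, and $\mathsf{HH},\mathsf{VV}$ diagonally. So the four orthogonal neighbours of a $\mathsf C$ alternate between $\mathsf H$ and $\mathsf V$. Call a $\mathsf C$ a *pivot* if its horizontal neighbours are $\mathsf V$ and its vertical neighbours are $\mathsf H$.

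Every $2\times2$ block contains a $\mathsf C$. Otherwise both its diagonals carry $\{\mathsf H,\mathsf V\}$, so it has a row $\mathsf{VV}$ or a column $\mathsf{HH}$. If this $\mathsf C$ is not a pivot, the opposite cell of the block has a horizontal neighbour $\mathsf V$ and a vertical neighbour $\mathsf H$, so that cell is a pivot. Two pivots cannot be diagonal neighbours, since their common neighbours would be both $\mathsf H$ and $\mathsf V$. Thus every $2\times2$ block contains exactly one pivot. This gives:

> $(*)$ If $(i,j)$ is a pivot, then so is $(i+2,j)$, unless column $i+1$ is all $\mathsf V$.

Indeed, suppose $(0,0)$ is a pivot and $(2,0)$ is not. Then $(2,\pm1),(0,\pm2),(2,\pm3),\dots$ are successively forced to be pivots, so column 1 is all $\mathsf V$. The statement also holds leftwards, and vertically with all-$\mathsf H$ rows.

Suppose $P$ is admissible with periods $(M,0)$ and $(0,N)$, where $M,N\ge1$ and $M+N$ is minimal. We claim that, after a translation, every point with two odd coordinates is a pivot. If there is no all-$\mathsf V$ column and no all-$\mathsf H$ row, this follows from $(*)$.

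Otherwise, by the symmetry exchanging the axes and the letters $\mathsf H,\mathsf V$, assume column 0 is all $\mathsf V$. Then no row is all $\mathsf H$. No column $w$ with $0<w<M$ is all $\mathsf V$. If one were, repeating columns $0,\dots,w-1$ would give a smaller admissible example, because $\mathsf V$ is non-neutral for rows and diagonals. Column 1 contains a pivot, which we translate to $(1,1)$. By $(*)$, all $(i,j)$ with $i,j$ odd and $1\le i\le M$ are pivots. Column $M$ has no pivot, so $M$ is even, and the claim follows.

Odd rows now alternate $\mathsf C,\mathsf V$ and odd columns alternate $\mathsf C,\mathsf H$, so $M$ and $N$ are even. On any line meeting $(2\mathbb Z)^2$, the points outside $(2\mathbb Z)^2$ carry the neutral letter. Hence $(i,j)\mapsto P(2i,2j)$ is admissible with periods $(M/2,0)$ and $(0,N/2)$. This contradicts minimality. ∎

### 2.2 The automaton

After shifting and packing, assume $G(u)(s)=g(u(s-1),u(s))$ on an alphabet $A$. Put $\Sigma=A^2$ and $B=2|\Sigma|+1$. Fix a bijection $\kappa:\Sigma\times\{0,1\}\to\{1,\dots,B-1\}$.

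We give a rule that computes the state of a cell $(i,j)\in\mathbb Z^2$ from the states of

$$W=(i-1,j),\quad S=(i,j-1),\quad SW=(i-1,j-1),\quad SE=(i+1,j-1).$$

A change of coordinates will turn it into a CA. A state has the following fields:

- a *datum* $x=(x_1,x_2)\in\Sigma$;
- Boolean flags *wall* and *ripe*;
- a *cut* status: uncut, fresh or spent, where "cut" means fresh or spent;
- *registers* $\rho_W\in\{\mathsf C,\mathsf V\}$, $\rho_S\in\{\mathsf C,\mathsf H\}$, $\rho_{SW}\in\{\mathsf H,\mathsf V\}$ and $\rho_{SE}\in\{\mathsf H,\mathsf V,?\}$;
- a *signal*: none, clear or load;
- a *digit* in $\{0,\dots,B-1\}$ and a *mark* in $\{\bot,0,1\}$.

**Data.** Set $x_1=g(x_1(S),x_2(SE))$ and $x_2=x_1(SE)$.

**Derived conditions.** A cell is *open* if $SE$ is a wall or is ripe. It is *hit* if $W$ is cut.

From each neighbour $D$, the cell *receives* that neighbour's register $\rho_D$. The values received from $W,S,SW$ cannot all be equal, so at most one of the three letters differs from all four received values. If such a letter exists, the cell *passes the test*, and this is *its letter*.

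**Walls and cuts.** Apply the first line that matches.

| Rule | Is $S$ a wall? | Further condition | Result |
|---|---|---|---|
| fire | yes | open, and $S$ has mark 1 | wall, fresh cut |
| delete | yes | open, and $W$ is a fresh cut | non-wall, spent cut |
| keep | yes | none | wall, uncut |
| transmit | no | hit and open | non-wall, cut status of $W$ |
| plain | no | not hit, and passes the test | non-wall, uncut |
| create | no | none | wall, uncut |

The cell is ripe exactly when it is open and uncut.

**Registers.** A plain cell stores its letter in $\rho_D$, unless that letter is neutral for the line joining the cell to $D$. In that case it stores the value received from $D$. In the order $(\rho_W,\rho_S,\rho_{SW},\rho_{SE})$, a wall stores $(\mathsf V,\mathsf H,\mathsf V,?)$ and a cut non-wall stores $(\mathsf V,\mathsf H,\mathsf H,?)$.

**Signals.** A wall has signal load if it fires or is hit. Otherwise it has signal clear if the mark of $S$ is not $\bot$, and no signal if it is $\bot$. A non-wall copies the signal of $W$.

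**Digits and marks.** Let $e$ be the digit of $S$.

- On load, the digit becomes $\kappa(x,o)$, where $o=1$ if the cell is open and $o=0$ otherwise. The mark becomes $\bot$.
- On clear, the digit is $e$ and the mark becomes $\bot$.
- With no signal, suppose $S$ has mark $\bot$, and $SE$ is a wall or has a mark other than $\bot$. Let $\beta=1$ if $SE$ is a wall, and let $\beta$ be the mark of $SE$ otherwise. The digit becomes $e-\beta\bmod B$. The mark becomes 1 if $e<\beta$, and 0 otherwise.
- In all other cases, the digit and mark are copied from $S$.

Let $\Gamma$ be the set of states. A *diagram* is an element of $\Gamma^{\mathbb Z^2}$ that obeys the rule everywhere.

In the unimodular coordinates $(s,t)=(i+j,\,i+2j)$, the neighbours $W,S,SW,SE$ are

$$(s-1,t-1),\quad(s-1,t-2),\quad(s-2,t-3),\quad(s,t-1).$$

So the rule computes a layer $y_{t+1}\in\Gamma^{\mathbb Z}$ from any three layers $y_t,y_{t-1},y_{t-2}$. Define the CA $\widehat G$ on $(\Gamma^3)^{\mathbb Z}$ by

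$$\widehat G(y_t,y_{t-1},y_{t-2})=(y_{t+1},y_t,y_{t-1}).$$

For every initial triple,

$$x_1(s,t+2)=g\bigl(x_1(s-1,t),x_2(s,t+1)\bigr)=g\bigl(x_1(s-1,t),x_1(s,t)\bigr).$$

Reading $x_1$ in the first layer is therefore a letter-to-letter factor map from $\widehat G^2$ onto $G$. This proves part 1.

### 2.3 Walls in a periodic diagram

Fix a **doubly periodic** diagram, and use the coordinates $(i,j)$. A *segment* of a row is an interval $[a,b)$, where $a<b$ are consecutive walls. By periodicity, a row that contains a wall is partitioned into segments. A non-wall is cut if and only if its left neighbour is cut. So each segment is entirely cut or entirely uncut.

Call $[a,b)$ *clean in row $j$, with base $f\le j$*, if it is a segment in each of the rows $f,\dots,j$, is cut in row $f$, and is uncut in rows $f+1,\dots,j$.

**Lemma 3.** Let $[a,b)$ be clean in row $j-1$, with base $f$.

(a) For $a\le i<b$ and $f<j'\le j$, the cell $(i,j')$ is open if and only if $j'-f\ge b-i$.

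(b) No wall is created in $[a,b)$ in row $j$. Either all these cells are cut in row $j$, or $[a,b)$ is clean in row $j$.

*Proof.* (a) Use downward induction on $i$. For $i=b-1$, the neighbour $SE$ is a wall. For $i<b-1$, it is a non-wall, and it is ripe exactly when $j'-1-f\ge b-i-1$.

(b) Suppose $(a,j)$ uses fire or delete. Then it is open, so by (a) all cells of $[a,b)$ are open in row $j$. The remaining cells therefore use transmit, from left to right.

Suppose instead that $(a,j)$ uses keep. We claim that each cell $(a+u,f+v)$ with $0<u<b-a$ and $0<v\le j-f$ is plain, with letter $P_0(u,v)$. Proceed row by row, from left to right. The cell is not hit. The left wall and the base row supply the values prescribed by the axes of $P_0$, except that they and the right wall supply $?$ in $\rho_{SE}$. So each received value is either $?$ or the last preceding non-neutral letter of $P_0$ on the corresponding line. By Lemma 1, $P_0(u,v)$ differs from all four values. This proves the claim.

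Finally, $(b,j)$ is not hit, so it remains a wall. Thus $[a,b)$ is clean in row $j$. ∎

**Lemma 4.** The rules create and delete are never used, and the walls form a nonempty union of full columns.

*Proof.* First, if row $j-1$ contains a wall, so does row $j$. Otherwise take consecutive walls $a<b$ of row $j-1$. Deleting $a$ produces a spent cut, which is transmitted as far as $b-1$. Then $b$ cannot be deleted, a contradiction.

Call a cell *safe* if it is a wall or belongs to a clean segment. Suppose $(i,j-1)$ is safe. Then row $j$ contains a wall, so every cut cell of row $j$ lies in a clean segment with base $j$. If $(i,j-1)$ is a wall, then $(i,j)$ is a wall or is cut, so it is safe. Otherwise $(i,j)$ is safe by Lemma 3(b). Safety thus propagates upwards, and by periodicity it is constant on each column.

Suppose a wall is created at $(i,j)$. This cell is safe, so $(i,j-1)$ is a safe non-wall and lies in a clean segment. That contradicts Lemma 3(b). Hence no wall is created, and by periodicity none is deleted.

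Suppose there are no walls. Then each row is entirely cut or entirely uncut. A cut row contains no ripe cell, so no cell in any later row is open or ripe. But periodicity gives a later cut row, whose cells use transmit and must be open. Hence there are no cuts, and all cells are plain. Their letters form a doubly periodic admissible pattern, contrary to Lemma 2. ∎

### 2.4 Timers

We now identify a wall with its column. All cuts are fresh, and a segment is cut exactly when its wall fires. A wall is hit exactly when the preceding wall fires. Since delete is never used:

> $(\dagger)$ A wall that is hit while open fires in that row.

Signals are constant along a segment $[a,b)$. Let $\ell=b-a$, and read the digits of the segment as a base-$B$ number with most significant digit at $a$.

Suppose the segment has a signal in row $r$, holds the number $n$ in that row, and is not loaded in the next $\ell$ rows. Then cell $b-k$ acquires its mark in row $r+k$, for $1\le k\le\ell$. These marks are the borrows in a subtraction of 1. In row $r+\ell$ the number is $n-1\bmod B^\ell$, and the wall has mark 1 exactly when $n=0$. The next signal occurs in row $r+\ell+1$. Call these $\ell+1$ rows a *lap*.

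**Every wall fires.** Otherwise its segment is never cut, so all its cells are always open. By $(\dagger)$ the wall is never hit, so the segment is never loaded. It is cleared at some time, since otherwise marks would spread to the wall and cause a clear. Successive laps then count down until the wall has mark 1 and fires, a contradiction.

By periodicity, each wall fires infinitely often in both directions. A *cycle* of a wall is a pair $f<f'$ of consecutive firing rows. Let $f+\delta$ be the last row in $[f,f')$ in which its segment is loaded. The number $n$ loaded in that row is the *value* of the cycle.

**Lemma 5.** For every cycle,

$$0\le\delta<\ell,\qquad B^{\ell-1}\le n<B^\ell,\qquad f'=f+\delta+(\ell+1)(n+1).\tag{1}$$

The value $n$ determines $\ell$, $\delta$, and the data of the segment in row $f+\delta$.

*Proof.* If $\delta>0$, the wall is hit without firing, so by $(\dagger)$ it is not open. Lemma 3(a) then gives $\delta<\ell$, and shows that the loaded openness bits are $0^{\ell-\delta}1^\delta$. If $\delta=0$, the wall is open because it fires. Lemma 3(a), applied to the previous cycle, shows that the bits are $1^\ell$.

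The map $\kappa$ is injective and never zero. This gives the bounds on $n$ and the last assertion.

After the last load, the wall first obtains mark 1 during lap $n+1$. It is open at the end of that lap by Lemma 3(a), so it fires. This gives the formula for $f'$. ∎

**Lemma 6.** Let $n$ be the largest value of any cycle, with associated parameters $\ell,\delta$. After a translation, the walls are exactly the columns $-k\ell$ for $k\in\mathbb Z$, and wall $-k\ell$ begins a cycle of value $n$ in row $k\delta$.

*Proof.* The maximum exists by periodicity. Take a cycle $(f,f')$ of value $n$. Let $(\tilde f,\tilde f')$ be the cycle of the preceding wall with $\tilde f<f'\le\tilde f'$, and denote its parameters by $\tilde n,\tilde\ell,\tilde\delta$.

Every firing of the preceding wall loads our segment. Hence $\tilde f\le f+\delta$, with equality if $\delta>0$. By (1),

$$\tilde\delta+(\tilde\ell+1)(\tilde n+1)=\tilde f'-\tilde f\ \ge\ f'-f-\delta=(\ell+1)(n+1).\tag{2}$$

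If $\tilde n<n$, then $\tilde\ell\le\ell$, and the left side of (2) is strictly less than $(\tilde\ell+1)(\tilde n+2)\le(\ell+1)(n+1)$. This is impossible. So $\tilde n=n$, and Lemma 5 gives $\tilde\ell=\ell$ and $\tilde\delta=\delta$. If $\delta=0$, equality holds in (2), which forces $\tilde f=f$. Thus $\tilde f=f+\delta$ in both cases.

Translate the start of the original cycle to $(0,0)$. Iterating the argument proves the assertion for $k\ge0$. Some positive multiple of $(-\ell,\delta)$ is a period of the diagram, so the assertion holds for all $k$. ∎

**Lemma 7.** The largest value $n$ determines the doubly periodic diagram up to translation.

*Proof.* Take two such diagrams with the same $n$, normalized as in Lemma 6. They have the same walls.

*The data agree.* Put $h(i)=(k+1)\delta$ for $-k\ell\le i<-k\ell+\ell$. By Lemma 5, the data agree at every cell $(i,h(i))$. Let $\Omega=\{(i,j):j\ge h(i)\}$. Since $h$ is non-increasing, a cell with $j>h(i)$ has both $S$ and $SE$ in $\Omega$.

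The integer $\delta i+\ell j$ is nonnegative on $\Omega$. Passing to $S$ decreases it by $\ell$, and passing to $SE$ decreases it by $\ell-\delta>0$. By induction on this integer, the data agree on $\Omega$. By vertical periodicity, they agree everywhere.

*The firings agree.* We show by induction on $e\ge0$, simultaneously for all $k$, that the diagrams agree on whether wall $-k\ell$ fires in row $k\delta+e$. For $e\le\delta$ this follows from Lemma 6 and (1).

Let $e>\delta$. The loads of this segment in rows $[(k+1)\delta,\,k\delta+e)$ are the firings of its wall and of the preceding wall. These agree by induction, and they include row $(k+1)\delta$. The last of these loads writes the same number in both diagrams, because the data and the most recent firing of the wall agree. The row and value of that load determine, as in (1), whether the wall fires in row $k\delta+e$. This completes the induction. By periodicity, all firings agree.

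*The other fields agree.* In a firing row, all fields of a segment are determined by its data. In later rows they depend only on its previous states, its data, and the rows in which its wall is hit. ∎

### 2.5 Conclusion

Fix a nonzero vector $(v_1,v_2)$, and consider doubly periodic diagrams that have it as a period. If $v_1\ne0$, Lemma 6 gives $\ell\mid v_1$. If $v_1=0$, every cycle has length at most $|v_2|$, so (1) gives $\ell<|v_2|$. In either case $n<B^\ell$ is bounded. A doubly periodic diagram has finitely many translates. By Lemma 7, only finitely many doubly periodic diagrams have the given period.

Now let $y$ be spatially periodic with $\sigma^z\widehat G^{\,t}y=y$. Then $y$ is also temporally periodic. Its periodic two-sided orbit gives a doubly periodic diagram, which determines $y$. This diagram has the nonzero period $(z,t)$ in space-time coordinates. Part 2 follows.

Suppose $\mathrm{Id}^{\langle m',t',z'\rangle}$ embeds in $\widehat G^{\langle m,t,z\rangle}$. The $m'$-th power of the former is the shift by $z'$ blocks. So every configuration in the image, once unpacked, is fixed by $\sigma^{m'z-mz'}\widehat G^{\,m't}$. The image contains infinitely many spatially periodic configurations, contrary to part 2.

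Finally, if $G\in\mathcal U_i$, then part 1 and transitivity give $\widehat G\in\mathcal U_m$, whereas $\widehat G\notin\mathcal U_i$. ∎

## 3. Proof of Theorem B

A rescaled factor map respects only shifts by whole blocks, while $F$ commutes with every shift. We use all translates of the factor map to obtain an unrescaled map onto a subshift of entropy at least $\log p$.

Let $G$ be $\Delta_p$ or $\Lambda_p$, and let $V$ be its alphabet. Regard $G$ as a matrix over $\mathbb F_p[\tau]$.

**Lemma 8.** For every $T\ge1$ there are $c\in\mathbb F_p^\times$, positive multiples $N_k$ of $T$, and numbers $\gamma_k\to\infty$ such that

$$G^{N_k}=\tau^{a_k}+c\,\tau^{b_k}+R_k,\qquad T\mid a_k,\quad a_k-b_k\ge\gamma_k,\quad \deg R_k\le b_k-\gamma_k.$$

Here $\deg 0=-\infty$.

*Proof.* Repeatedly taking $p$-th powers gives

$$\Delta_p^{p^k}=\tau^{p^k}-1,\qquad \Lambda_p^{p^{k+1}}=\tau^{p^k}+\tau^{p^{k-1}}+\dots+\tau+\Lambda_p .$$

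For $k\ge2$ put $\gamma_k=p^{k-1}-p^{k-2}$. Both expressions have the form $\tau^a\pm\tau^b+R$, where $a=p^k$, $a-b\ge\gamma_k$ and $\deg R\le b-\gamma_k$.

Write $T=p^eT'$ with $p\nmid T'$, take $k\ge\max(e,2)$, and raise to the power $T'$. The two leading terms are $\tau^{T'a}$ and $\pm T'\tau^{(T'-1)a+b}$. Every other term contains a factor $R$ or two factors $\tau^b$, so it has degree at most $(T'-1)a+b-\gamma_k$. ∎

**Normalization.** Suppose $G\preceq_s^*F$. Unpacking gives a continuous surjection $\pi:Q^{\mathbb Z^d}\to V^{\mathbb Z^d}$ and block shapes $m,m'$ with

$$\pi\sigma^{m*n}=\sigma^{m'*n}\pi\quad(n\in\mathbb Z^d),\qquad \pi\sigma^zF^t=\sigma^{z'}G^{t'}\pi,$$

where $*$ is the coordinatewise product. Iterate the second identity until its right-hand shift is a shift by whole blocks, and move that shift to the left. We obtain

$$\pi E=G^T\pi$$

for some CA $E$ **on the original alphabet $Q$**. After iterating further, we may assume that $m'_1\mid T$ and that $E$ fixes a constant configuration $\bar q$.

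The configuration $\pi(\bar q)$ is fixed by $G^T$ and by block shifts. Since $G$ is linear, we may subtract it from $\pi$ and assume $\pi(\bar q)=0$.

Call a configuration *finite* if it differs from $\bar q$ at finitely many cells, which form its support. Each block of $\pi(x)$ depends only on the blocks of $x$ within a bounded distance. So $\pi$ maps finite configurations to finitely supported ones. It also maps the union of two finite configurations with sufficiently distant supports to the sum of their images.

**An unrescaled factor.** Fix a nonzero linear form $\lambda:V\to\mathbb F_p$. For $h\in\mathbb Z$ define

$$\Phi_h:Q^{\mathbb Z^d}\to\mathbb F_p^{\mathbb Z^d},\qquad \Phi_h(x)(n)=\lambda\bigl(\pi(\sigma^nx)(he_1)\bigr).$$

Each $\Phi_h$ is continuous, commutes with *all* shifts, and sends $\bar q$ to 0. It is nonconstant because $\pi$ is onto. Let $Y$ be the image of $\Phi_0$. This is a subshift containing 0.

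Apply Lemma 8. After passing to a subsequence, write $a_k=m'_1\alpha_k$ and $b_k=m'_1\beta_k+h$, with $h$ fixed. Given finite configurations $x$ and $y$, let $w_k$ be the union of $\tau^{-m_1\alpha_k}y$ and $\tau^{-m_1\beta_k}x$. For fixed $n$ and large $k$,

$$\pi(\sigma^nw_k)=\tau^{-a_k}\pi(\sigma^ny)+\tau^{-(b_k-h)}\pi(\sigma^nx).$$

The two summands are supported within a bounded distance of $a_ke_1$ and $b_ke_1$ respectively.

Apply $G^{N_k}$ and evaluate at the origin. For large $k$, the term $\tau^{a_k}$ sees only the first summand, $c\tau^{b_k}$ sees only the second, and $R_k$ sees neither. Since $E$ commutes with $\sigma^n$,

$$\Phi_0\bigl(E^{N_k/T}w_k\bigr)(n)=\Phi_0(y)(n)+c\,\Phi_h(x)(n)$$

for all large $k$. As $Y$ is closed, it contains $\Phi_0(y)+c\,\Phi_h(x)$.

**Counting.** Finite configurations are dense. So we can choose a finite $x$ for which $u=c\,\Phi_h(x)$ is nonzero, and $u$ has finite support. Letting $y$ vary and using density again gives $Y+u\subseteq Y$. Hence $Y$ contains every finite $\mathbb F_p$-linear combination of translates of $u$.

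These translates are linearly independent, because $\mathbb F_p[\mathbb Z^d]$ is a domain. Using the translates by $[0,L)^d$, we find $p^{L^d}$ distinct patterns of $Y$ on a box of side $L+O(1)$. Since $\Phi_0$ is a sliding block code, there are at most $|Q|^{(L+O(1))^d}$ such patterns. Letting $L\to\infty$ gives $p\le|Q|$. ∎

## 4. Proof of Theorem C

We use the following classical facts.

**(H)** [7] A one-dimensional CA is surjective if and only if it is finite-to-one. In that case it preserves the uniform Bernoulli measure, and every configuration has at most $|Q|^{2r}$ preimages, where $Q$ is the alphabet and $r$ the radius.

**(S)** [11, Chapters 4 and 8] The entropy of a shift of finite type (SFT) is the largest entropy of its finitely many irreducible components. Each component splits into mixing components under a suitable power of the shift. Finite-to-one codes on irreducible SFTs preserve entropy. A proper subshift of an irreducible SFT has strictly smaller entropy.

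Put $M=|Q|^{2r}$. If $F(y)$ is fixed by $\sigma^n$, then $\sigma^n$ permutes its at most $M$ preimages. So $y$ is fixed by $\sigma^{nj}$ for some $1\le j\le M$. By induction:

> $(\ddagger)$ If $F^N(y)$ is fixed by $\sigma^n$, then $y$ is fixed by $\sigma^{nu}$ for some $u\ge1$ with no prime factor larger than $M$.

For $\Delta_p$, the iterated preimages of 0 include configurations of least period $p^k$ for every $k$. We lift this property through the simulation.

Suppose $\Delta_p\preceq_m^*F$. There are a CA $K$ on some $D^{\mathbb Z}$, a continuous injection $\iota:D^{\mathbb Z}\to Q^{\mathbb Z}$, and a continuous surjection $\pi:D^{\mathbb Z}\to\mathbb F_p^{\mathbb Z}$ with

$$\iota\sigma=\sigma^m\iota,\qquad \iota K=\sigma^zF^t\iota,\qquad \pi\sigma=\sigma^{m'}\pi,\qquad \pi K=\Delta_p^T\pi .$$

As in §3, we have replaced $K$ by a power composed with a shift. We may take $T$ to be an even multiple of $m'$. Since $\iota$ is injective, $K$ is finite-to-one. By (H), it preserves the uniform measure $\mu$.

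**Step 1: the measure $\eta=\pi_*\mu$ is uniform.** It has full support and is invariant under $\Delta_p^T$ and $\sigma^{m'}$. For a linear form $\chi$ on $\mathbb F_p^{\mathbb Z}$ involving finitely many coordinates, put

$$\theta(\chi)=\Bigl|\int e^{2\pi i\chi/p}\,d\eta\Bigr| .$$

We have $\Delta_p^{Tp^k}=(\sigma^{p^k}-1)^T=\sum_{j=0}^Tc_j\sigma^{jp^k}$, with $c_0=c_T=1$. For large $k$, the functions $\chi\circ\sigma^{jp^k}\circ\pi$ depend on pairwise disjoint sets of coordinates, so they are independent under $\mu$. Therefore

$$\theta(\chi)=\prod_{j=0}^T\theta\bigl(c_j\,\chi\circ\sigma^{jp^k}\bigr)\le\theta(\chi)^2,$$

where the inequality keeps only the factors $j=0$ and $j=T$. If $\chi\ne0$, full support gives $\theta(\chi)<1$, and so $\theta(\chi)=0$. Thus $\eta$ is uniform.

**Step 2: periodic fibres have equal entropy.** Suppose each length-$m'$ block of $\pi(x)$ is determined by a window of $2\rho+1$ letters of $x$. By Step 1, any prescribed sequence of $L$ blocks is the image of exactly $|D|^{L+2\rho}p^{-m'L}$ words of length $L+2\rho$.

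If $g$ is fixed by $\sigma^{m'n}$, the fibre $Z_g=\pi^{-1}(g)$ is an SFT under $\sigma^n$. The entropy of an SFT is the growth rate of its locally admissible words, which we have just counted. So the entropy of $(Z_g,\sigma^n)$ is $n(\log|D|-m'\log p)$, independently of $g$.

**Step 3: lifting.** Choose $R$ so that every irreducible component of $(Z_0,\sigma^R)$ is mixing and contains a point fixed by $\sigma^R$. The same sets are the irreducible components of $(Z_0,\sigma^n)$ for every multiple $n$ of $R$.

Choose $k$ with $p^k\nmid m'R$. Let $g$ be the indicator function of $p^k\mathbb Z$, and put $n=Rp^k$. Since $\Delta_p^{p^k}g=(\sigma^{p^k}-1)g=0$, the map $K^{p^k}$ sends $Z_g$ into $Z_0$.

Take an irreducible component of $(Z_g,\sigma^n)$ of maximal entropy. Its image under $K^{p^k}$ is irreducible, so it lies in one component of $(Z_0,\sigma^n)$. By Step 2 and (S), the image has the full entropy of $(Z_0,\sigma^n)$, and hence equals that component. So there is $x\in Z_g$ such that $K^{p^k}x$ is fixed by $\sigma^R$.

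**Step 4: periods.** The configuration $F^{tp^k}(\iota x)$ is fixed by $\sigma^{mR}$. By $(\ddagger)$, $\iota x$ is fixed by $\sigma^{mRu}$ for some $u$ with no prime factor larger than $M$. By injectivity, $x$ is fixed by $\sigma^{Ru}$. Hence $g=\pi(x)$ is fixed by $\sigma^{m'Ru}$, which means $p^k\mid m'Ru$. Since $p^k\nmid m'R$, we get $p\mid u$, and therefore $p\le M$. ∎

## 5. Remaining questions

Theorem A is proved only in dimension one. Its conclusion shows that the question whether Rule 110 is intrinsically universal [12] has an injective version and a mixed version, which no general theorem can identify. We settle neither.
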